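\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Gauss}{\mathcal{N}(0,1)}

\begin{document}

\title[Random configurations without Malliavin calculus]
{Subcomplexes of Random Configurations without Malliavin Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider the \v{C}ech complex of a Poisson process of intensity
  $\lambda$ on a flat torus. Decreusefond, Ferraz, Randriambololona and
  Vergne used Malliavin calculus to show that the standardized number of
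  occurrences of a connected subcomplex lies within Wasserstein distance
  $O(\lambda^{-1/2})$ of the Gaussian law. We deduce this from a single
  correlation coefficient, the one between the count and the total number
  of points. Only second moments are involved, the constant is explicit,
  and connectedness is not needed. We also give short counting proofs of
  their exact formulas for the moments of the number of simplices and of
  the Euler characteristic.
\end{abstract}
\maketitle

\section{Motivation}

The shape of a union of balls is encoded by the list of the subfamilies
that have a common point. This list is a simplicial complex, and it can be
used to detect holes in the region watched by a network of sensors
\cite{dSG}. When the sensors are placed at random, one would like to know
how many edges, triangles and other patterns the complex contains, and how
these numbers fluctuate.

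Limit theorems for such counts are developed at length by Penrose
\cite{Pen}. Decreusefond, Ferraz, Randriambololona and Vergne \cite{DFRV}
considered a Poisson process of intensity $\lambda$ on a torus equipped
with the maximum norm. They computed the first three moments of the
number of simplices and the first two of the Euler characteristic. Their
work culminates in a central limit theorem, with speed $\lambda^{-1/2}$ in
Wasserstein distance, for the number $G_\Gamma$ of occurrences of a
connected complex $\Gamma$.

Reitzner and Schulte \cite{RS} obtained the same speed for general Poisson
$U$-statistics with a fixed non-degenerate kernel. Lachi\`eze-Rey and
Peccati \cite{LRP} treated these by contraction operators, and bounds in
Kolmogorov distance were given in \cite{ET,SchK}; see the survey
\cite{LRR}. These proofs expand the count in Wiener--It\^o chaos, apply a
Malliavin--Stein inequality such as that of \cite{PSTU}, and then estimate
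fourth order integrals arising from products of multiple integrals. Chaos
expansions also underlie the covariance formulas of \cite{HKLS} for unions
of aligned rectangles.

We show that on the torus these three steps can all be dropped. Our main
statement, Theorem~\ref{thm:main}, is the central limit theorem of
\cite{DFRV} in the following form: if $\Gamma$ has $n$ vertices and the
torus has volume $a^d$, then for every $\lambda>0$,
\[
  d_W\left(\frac{G_\Gamma-\E G_\Gamma}{\sqrt{\Var G_\Gamma}},\ \Gauss\right)
  \le \frac{n}{\sqrt{p_\Gamma\,\lambda a^d}},
\]
where $p_\Gamma>0$ is the probability that $n$ labelled uniform points
realize $\Gamma$.

The argument runs as follows. All locations on the torus are alike, so the
leading term of $\Var G_\Gamma$ is exactly the variance explained by the
total number $N$ of points. The correlation between $G_\Gamma$ and $N$ is
thus $1-O(1/\lambda)$, and the two standardized variables differ by
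$O(\lambda^{-1/2})$ in $L^2$. What remains is the normal approximation of
one Poisson variable. The only result we quote is Stein's bound for the
solution of his differential equation.

Comparing a $U$-statistic with a linear one is the projection method of
Hoeffding \cite{Hoe} and H\'ajek \cite{Haj}. The dominance of the first
chaos is well known \cite{DM,LRP}, and Schulte \cite{SchV} uses an $L^2$
estimate to discard high chaoses from a Wasserstein bound. Our point is
that here the projection is an affine function of $N$, and that this
comparison alone already gives the full speed. Unlike \cite{RS,LRP}, we
rely on translation invariance.

We also recover the exact moment formulas of \cite{DFRV}. That paper
computes the mean by singling out the leftmost vertex of a simplex. We do
so for two simplices at once, which turns the covariance into a sum of
four elementary terms. The tail bounds of \cite{DFRV} and its results on
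Betti numbers are separate matters, which we do not revisit.

Sections~\ref{sec:top} and~\ref{sec:poisson} set up the complex and the
point process. Sections~\ref{sec:first}, \ref{sec:second}
and~\ref{sec:third} give the moments of orders one, two and three, the
last two being proved in the appendices. Section~\ref{sec:conv} proves the
central limit theorem and can be read directly after
Section~\ref{sec:poisson}.

\section{Algebraic topology}
\label{sec:top}

Let $X=\R^d/a\Z^d$, with the distance $\rho$ induced by the maximum norm,
and fix $0<\epsilon\le a/4$.

\begin{definition}
  A finite non-empty set $S\subset X$ is a \emph{simplex} if the open balls
  of radius $\epsilon$ centered at its points have a common point. The
  \emph{\v{C}ech complex} of a finite set $\omega\subset X$ consists of the
  simplices contained in $\omega$. We write $N_k$ for the number of those
  with $k$ vertices, that is, of dimension $k-1$. The \emph{Euler
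  characteristic} is $\chi=\sum_{k\ge1}(-1)^{k-1}N_k$.
\end{definition}

Balls are products of arcs. Hence $S$ is a simplex if and only if each of
its $d$ projections lies in an open arc of length $2\epsilon$.

\begin{remark}
  The computations of \cite{DFRV} describe a simplex by the condition that
  all pairwise distances are less than $2\epsilon$. The two descriptions
  agree for $\epsilon\le a/6$. For larger $\epsilon$ they differ, as three
  equally spaced points on a circle show. The moment formulas of
  \cite{DFRV} are stated for the \v{C}ech complex with $\epsilon<a/4$, and
  we prove them for that complex on the whole range.
\end{remark}

\begin{definition}
  \label{def:G}
  Let $\Gamma$ be a simplicial complex with vertices $1,\dots,n$. Let
  $h_\Gamma(v_1,\dots,v_n)$ be the indicator that $\{v_j:j\in\sigma\}$ is a
  simplex for every $\sigma\in\Gamma$. The \emph{number of occurrences} of
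  $\Gamma$ is
  \[
    G_\Gamma=\frac1{c_\Gamma}
    \sum_{\substack{v_1,\dots,v_n\in\omega\\ \text{distinct}}}
    h_\Gamma(v_1,\dots,v_n),
  \]
  where $c_\Gamma$ is the number of automorphisms of $\Gamma$.
\end{definition}

In \cite[Section~7]{DFRV}, $h_\Gamma$ is instead the indicator that
$\rho(v_i,v_j)<\epsilon$ for every edge $\{i,j\}$ of $\Gamma$. We allow
either convention, and any constant $c_\Gamma>0$. All we use is that
$h_\Gamma$ is an indicator, is unchanged when its arguments are translated
together, and equals $1$ when all the $v_j$ are at distance less than
$\epsilon/2$ from $v_1$.

\section{Poisson point process and Stein's method}
\label{sec:poisson}

Throughout, we put
\[
  t=\lambda a^d,\qquad \theta=(2\epsilon/a)^d,\qquad
  x=t\theta=\lambda(2\epsilon)^d .
\]
The Poisson process of intensity $\lambda$ is $\omega=\{U_1,\dots,U_N\}$,
where the $U_j$ are independent and uniform on $X$, and $N=N_1$ is an
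independent Poisson variable of mean $t$. An \emph{$m$-sample} is a set of
$m$ independent uniform points.

Let $Y_1,\dots,Y_r$ be independent samples of sizes $n_1,\dots,n_r\ge0$,
with sum $M$. For bounded measurable $g$, the Campbell--Mecke formula reads
\begin{equation}
  \label{eq:mecke}
  \E\sum_{\substack{S_1,\dots,S_r\subset\omega\ \text{disjoint}\\ |S_j|=n_j}}
  g(S_1,\dots,S_r)
  =\frac{t^M}{n_1!\cdots n_r!}\ \E\, g(Y_1,\dots,Y_r).
\end{equation}
Indeed, given $N$, the sum has $N(N-1)\cdots(N-M+1)/\prod_j n_j!$ terms,
each of mean $\E\,g(Y_1,\dots,Y_r)$, and $\E[N(N-1)\cdots(N-M+1)]=t^M$.

A \emph{kernel of order $k\ge1$} is a bounded measurable symmetric function
$f$ on $X^k$, which we view as a function of $k$-element sets. We write
\[
  \Sigma(f)=\sum_{S\subset\omega,\ |S|=k}f(S).
\]
This variable is bounded by a polynomial in $N$, so all its moments are
finite. The next formula is classical, see \cite[Chapter~3]{Pen} and
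\cite{RS}.

\begin{lemma}
  \label{lem:cov}
  For kernels $f$ and $g$ of orders $k$ and $l$,
  \[
    \Cov(\Sigma(f),\Sigma(g))=\sum_{i=1}^{\min(k,l)}
    \frac{t^{k+l-i}}{i!\,(k-i)!\,(l-i)!}\
    \E[f(Y\cup Y')\,g(Y\cup Y'')],
  \]
  where in the $i$-th term $Y,Y',Y''$ are independent samples of sizes
  $i$, $k-i$, $l-i$.
\end{lemma}
\begin{proof}
  In $\Sigma(f)\Sigma(g)=\sum_{S,T}f(S)g(T)$, sort the pairs by
  $i=|S\cap T|$ and apply \eqref{eq:mecke} to $S\cap T$, $S\setminus T$ and
  $T\setminus S$. The term $i=0$ equals $\E\Sigma(f)\,\E\Sigma(g)$.
\end{proof}

We write $\widehat F=(F-\E F)/\sqrt{\Var F}$. With $Z$ a standard Gaussian
variable, $d_W(F,\Gauss)$ is the supremum of $|\E h(F)-\E h(Z)|$ over
$1$-Lipschitz functions $h$. Stein's lemma \cite[Lemma~2.4]{CGS} states
that for each such $h$, the equation
\[
  g'(w)-wg(w)=h(w)-\E h(Z)
\]
has a bounded $C^1$ solution $g$ whose derivative is $2$-Lipschitz. The
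following consequence is standard, see \cite[Example~3.5]{PSTU}.

\begin{lemma}
  \label{lem:poisson}
  We have $d_W(\widehat N,\Gauss)\le t^{-1/2}$.
\end{lemma}
\begin{proof}
  Let $s=t^{-1/2}$. The Poisson identity $\E[N\psi(N)]=t\,\E\psi(N+1)$ gives
  $\E[\widehat N g(\widehat N)]=s^{-1}\E[g(\widehat N+s)-g(\widehat N)]$.
  Hence
  \[
    |\E h(\widehat N)-\E h(Z)|
    =\left|\frac1s\int_0^s\E\big[g'(\widehat N)-g'(\widehat N+u)\big]\,du\right|
    \le\frac1s\int_0^s2u\,du=s.\qedhere
  \]
\end{proof}

\section{First order moments}
\label{sec:first}

Consider first $d=1$. Rescale the circle to length $1$, and put
$\delta=2\epsilon/a\le1/2$. Let $A_u$ be the open arc $(u,u+\delta)$. A
point $u$ of a finite set $S$ is a \emph{leader} of $S$ if
$S\setminus\{u\}\subset A_u$. A set is a simplex exactly when it has a
leader. The leader is then unique, because $v\in A_u$ and $u\in A_v$
together would force $2\delta>1$.

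\begin{theorem}
  \label{thm:mean}
  For $k\ge1$,
  \[
    \E N_k=\frac{\lambda a^d\,(\lambda(2\epsilon)^d)^{k-1}\,k^d}{k!},
    \qquad
    \E[N_k\mid N=m]=\binom mk k^d\,\theta^{k-1}.
  \]
\end{theorem}
\begin{proof}
  On the circle, each point of a $k$-sample is the leader with probability
  $\delta^{k-1}$. The $d$ coordinates are independent, so a $k$-sample in
  $X$ is a simplex with probability $(k\delta^{k-1})^d=k^d\theta^{k-1}$.
  Multiply by $t^k/k!$, or by $\binom mk$.
\end{proof}

Let $B_d(z)=e^{-z}\sum_{k\ge0}k^dz^k/k!$ be the $d$-th Bell polynomial.

\begin{corollary}
  The Euler characteristic satisfies
  \[
    \E\chi=-\Big(\frac a{2\epsilon}\Big)^d e^{-x}B_d(-x),\qquad
    \E[\chi\mid N=m]=\sum_{k=1}^m\binom mk k^d(-\theta)^{k-1}.
  \]
\end{corollary}
\begin{proof}
  Since $\sum_kN_k\le2^N$ is integrable, we may take alternating sums in
  Theorem~\ref{thm:mean}. In particular,
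  $\E\chi=-(t/x)\sum_{k\ge1}k^d(-x)^k/k!$.
\end{proof}

\section{Second order moments}
\label{sec:second}

The only geometric input is the following probability. The three
statements of this section are proved in Appendix~\ref{app:second}.

\begin{lemma}
  \label{lem:two}
  Let $Y,Y',Y''$ be independent samples of sizes $i\ge1$ and $p,q\ge0$, and
  let $M=i+p+q$. Then $Y\cup Y'$ and $Y\cup Y''$ are both simplices with
  probability
  \[
    \theta^{M-1}\Big(i+p+q+\frac{2pq}{i+1}\Big)^d .
  \]
\end{lemma}

\begin{theorem}
  \label{thm:cov}
  For $1\le l\le k$,
  \[
    \Cov(N_k,N_l)=\sum_{i=1}^l
    \frac{\lambda a^d\,(\lambda(2\epsilon)^d)^{k+l-i-1}}{i!\,(k-i)!\,(l-i)!}
    \Big(k+l-i+\frac{2(k-i)(l-i)}{i+1}\Big)^d .
  \]
\end{theorem}

\begin{theorem}
  \label{thm:varchi}
  We have $\Var\chi=\lambda a^d\sum_{n\ge1}c_n^d\,x^{n-1}$, where
  \[
    c_n^d=\sum_{\substack{i\ge1,\ p,q\ge0\\ i+p+q=n}}
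    \frac{(-1)^{p+q}}{i!\,p!\,q!}\Big(n+\frac{2pq}{i+1}\Big)^d .
  \]
  For $d=1$, this reduces to
  $\Var\chi=a(\lambda e^{-2\lambda\epsilon}
  -4\lambda^2\epsilon\, e^{-4\lambda\epsilon})$.
\end{theorem}

The expression for $c_n^d$ in \cite{DFRV} is the same sum, indexed by
$(i+p,i+q)$ and folded along the diagonal $p=q$.

\section{Third order moments}
\label{sec:third}

A \emph{diagram} is a family $\nu=(\nu_A)$ of non-negative integers, indexed
by the non-empty sets $A\subset\{1,2,3\}$, such that
$\sum_{A\ni j}\nu_A=k$ for $j=1,2,3$. It records the sizes of the seven
cells of the Venn diagram of three $k$-element sets. Let
$|\nu|=\sum_A\nu_A$. Take independent samples $Y_A$ of sizes $\nu_A$, and let
$P_\nu$ be the probability that the three sets $\bigcup_{A\ni j}Y_A$ are
simplices. We call $j$ \emph{isolated} if $\nu_{\{j\}}=k$.

\begin{theorem}
  \label{thm:third}
  The third central moment of $N_k$ is
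  \[
    \E(N_k-\E N_k)^3=\sum_{\nu\ \text{with no isolated index}}
    \frac{t^{|\nu|}}{\prod_A\nu_A!}\,P_\nu .
  \]
\end{theorem}

Formulas of this type are known for all orders \cite{LPST}.
Appendix~\ref{app:third} gives a direct proof and converts the result to
the notation of \cite{DFRV}.

\section{Convergence}
\label{sec:conv}

We first treat an arbitrary translation invariant kernel.

\begin{theorem}
  \label{thm:kernel}
  Let $f$ be a kernel of order $n$ which is unchanged when its arguments
  are translated together. Let $\xi=f(U_1,\dots,U_n)$, assume that
  $\mu=\E\xi>0$, and put $\kappa=\E[\xi^2]/\mu^2$. Then $G=\Sigma(f)$
  satisfies, for every $t>0$,
  \[
    d_W(\widehat G,\Gauss)\le n\sqrt{\kappa/t}.
  \]
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:cov}, $\Var G=V_1+\dots+V_n$, where
  \[
    V_i=\frac{t^{2n-i}\,b_i}{i!\,(n-i)!^2},\qquad
    b_i=\E\big[\E[\xi\mid U_1,\dots,U_i]^2\big].
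  \]
  Jensen's inequality gives $\mu^2\le b_i\le\kappa\mu^2$, so that
  $V_{i+1}\le\frac{\kappa(n-1)^2}{2t}\,V_i$. Summing over $1\le i<n$, we get
  \[
    1-\frac{V_1}{\Var G}\le\frac{\kappa(n-1)^2}{2t}.
  \]
  By translation invariance $\E[\xi\mid U_1]$ is constant, so $b_1=\mu^2$.
  Since $N=\Sigma(1)$ for the constant kernel of order one,
  Lemma~\ref{lem:cov} also gives
  \[
    \Cov(G,N)=\frac{t^n\mu}{(n-1)!}=\sqrt{tV_1}.
  \]
  The correlation of $G$ and $N$ is therefore
  $r=\sqrt{V_1/\Var G}\in(0,1]$, and
  \[
    \E(\widehat G-\widehat N)^2=2(1-r)\le2(1-r^2)\le\frac{\kappa(n-1)^2}{t}.
  \]
  Finally, by Lemma~\ref{lem:poisson} and since $\kappa\ge1$,
  \[
    d_W(\widehat G,\Gauss)
    \le\E|\widehat G-\widehat N|+d_W(\widehat N,\Gauss)
    \le\frac{(n-1)\sqrt\kappa+1}{\sqrt t}\le n\sqrt{\kappa/t}.\qedhere
  \]
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $\Gamma$ be a simplicial complex with $n$ vertices, connected or not,
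  and let $p_\Gamma=\E\,h_\Gamma(U_1,\dots,U_n)$. Then
  $p_\Gamma\ge(\epsilon/a)^{d(n-1)}$, and for every $\lambda>0$,
  \[
    d_W\left(\frac{G_\Gamma-\E G_\Gamma}{\sqrt{\Var G_\Gamma}},\ \Gauss\right)
    \le\frac{c}{\lambda^{1/2}},
    \qquad c=\frac{n}{\sqrt{p_\Gamma\,a^d}}.
  \]
\end{theorem}
\begin{proof}
  With probability $(\epsilon/a)^{d(n-1)}$, all of $U_2,\dots,U_n$ are at
  distance less than $\epsilon/2$ from $U_1$, and then $h_\Gamma=1$. This
  gives the lower bound on $p_\Gamma$. Let $f$ be the average of $h_\Gamma$
  over the $n!$ orderings of its arguments, so that $G_\Gamma$ is a positive
  multiple of $\Sigma(f)$. We have $\mu=p_\Gamma$, and $0\le f\le1$ gives
  $\kappa\le1/p_\Gamma$. Now apply Theorem~\ref{thm:kernel} with
  $t=\lambda a^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao,
\emph{Normal approximation by Stein's method}, Springer, 2011.

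\bibitem{DFRV} L.~Decreusefond, E.~Ferraz, H.~Randriambololona and
A.~Vergne, \emph{Simplicial homology of random configurations},
Adv. in Appl. Probab. \textbf{46} (2014), 325--347. We refer to the text of
arXiv:1103.4457.

\bibitem{dSG} V.~de~Silva and R.~Ghrist, \emph{Coordinate-free coverage in
sensor networks with controlled boundaries via homology},
Internat. J. Robotics Res. \textbf{25} (2006), 1205--1222.

\bibitem{DM} E.~B. Dynkin and A.~Mandelbaum, \emph{Symmetric statistics,
Poisson point processes, and multiple Wiener integrals},
Ann. Statist. \textbf{11} (1983), 739--745.

\bibitem{ET} P.~Eichelsbacher and C.~Th\"ale, \emph{New Berry--Esseen bounds
for non-linear functionals of Poisson random measures}, arXiv:1310.1595.

\bibitem{Haj} J.~H\'ajek, \emph{Asymptotic normality of simple linear rank
statistics under alternatives}, Ann. Math. Statist. \textbf{39} (1968),
325--346.

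\bibitem{Hoe} W.~Hoeffding, \emph{A class of statistics with asymptotically
normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{HKLS} D.~Hug, M.~A. Klatt, G.~Last and M.~Schulte, \emph{Second
order analysis of geometric functionals of Boolean models},
arXiv:1601.06718.

\bibitem{LRP} R.~Lachi\`eze-Rey and G.~Peccati, \emph{Fine Gaussian
fluctuations on the Poisson space II: rescaled kernels, marked processes and
geometric $U$-statistics}, arXiv:1205.0632.

\bibitem{LRR} R.~Lachi\`eze-Rey and M.~Reitzner, \emph{$U$-statistics in
stochastic geometry}, arXiv:1503.00110.

\bibitem{LPST} G.~Last, M.~D. Penrose, M.~Schulte and C.~Th\"ale,
\emph{Moments and central limit theorems for some multivariate Poisson
functionals}, Adv. in Appl. Probab. \textbf{46} (2014), 348--364.

\bibitem{PSTU} G.~Peccati, J.~L. Sol\'e, M.~S. Taqqu and F.~Utzet,
\emph{Stein's method and normal approximation of Poisson functionals},
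Ann. Probab. \textbf{38} (2010), 443--478.

\bibitem{Pen} M.~Penrose, \emph{Random geometric graphs},
Oxford University Press, 2003.

\bibitem{RS} M.~Reitzner and M.~Schulte, \emph{Central limit theorems for
$U$-statistics of Poisson point processes}, Ann. Probab. \textbf{41} (2013),
3879--3909.

\bibitem{SchV} M.~Schulte, \emph{A central limit theorem for the
Poisson--Voronoi approximation}, arXiv:1111.6466.

\bibitem{SchK} M.~Schulte, \emph{Normal approximation of Poisson functionals
in Kolmogorov distance}, arXiv:1206.3967.

\end{thebibliography}

\appendix

\section{Proofs for the second order moments}
\label{app:second}

\subsection{Proof of Lemma~\ref{lem:two}}
The coordinates are independent, so it suffices to treat the circle of
Section~\ref{sec:first}. Since $\delta\le1/2$, the set $A_u\cap A_{u+z}$ has
length $(\delta-|z|)_+$ for $|z|\le1/2$. We split the event according to the
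leader $u$ of $Y\cup Y'$ and the leader $v$ of $Y\cup Y''$. Once these are
chosen, the conditions are that $Y\cup Y'\setminus\{u\}$ lies in $A_u$ and
that $Y\cup Y''\setminus\{v\}$ lies in $A_v$.
\begin{enumerate}[i)]
\item If $u,v\in Y$, both are leaders of $Y$, so $u=v$. There are $i$
  choices, and the other $M-1$ points must fall in $A_u$. This contributes
  $i\,\delta^{M-1}$.
\item If $u\in Y'$ and $v\in Y$, there are $pi$ choices. We need $v=u+z$
  with $0<z<\delta$, and the other $i-1$ points of $Y$ must fall in
  $A_u\cap A_v$. Each of the remaining $p+q-1$ points must fall in one
  prescribed arc. This contributes
  \[
    pi\,\delta^{p+q-1}\int_0^\delta(\delta-z)^{i-1}\,dz=p\,\delta^{M-1}.
  \]
\item By symmetry, the case $u\in Y$, $v\in Y''$ contributes
  $q\,\delta^{M-1}$.
\item If $u\in Y'$ and $v\in Y''$, there are $pq$ choices, and all $i$
  points of $Y$ must fall in $A_u\cap A_v$. This contributes
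  \[
    pq\,\delta^{p+q-2}\int_{-\delta}^\delta(\delta-|z|)^i\,dz
    =\frac{2pq}{i+1}\,\delta^{M-1}.
  \]
\end{enumerate}
Add the four terms and raise the sum to the power $d$. \qed

\subsection{Proof of Theorem~\ref{thm:cov}}
Apply Lemma~\ref{lem:cov} to the indicators of being a simplex, and evaluate
each expectation by Lemma~\ref{lem:two} with $p=k-i$ and $q=l-i$. Then use
$t^M\theta^{M-1}=tx^{M-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:varchi}}
As $\sum_kN_k\le2^N$ is square integrable, we have
$\Var\chi=\sum_{k,l}(-1)^{k+l}\Cov(N_k,N_l)$. The terms in
Theorem~\ref{thm:cov} are non-negative, and their total over $k,l$ is
$\Var(\sum_kN_k)<\infty$. We may therefore rearrange freely, and with
$k=i+p$, $l=i+q$ we obtain
\[
  \Var\chi=t\sum_{i\ge1}\frac{x^{i-1}}{i!}\sum_{p,q\ge0}
  \frac{(-x)^{p+q}}{p!\,q!}\Big(i+p+q+\frac{2pq}{i+1}\Big)^d .
\]
Collecting powers of $x$ gives the first claim. For $d=1$, the inner sum is
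$e^{-2x}\big(i-2x+2x^2/(i+1)\big)$. Hence
\[
  \Var\chi=te^{-2x}\big(e^x-2(e^x-1)+2(e^x-1-x)\big)=t(e^{-x}-2xe^{-2x}),
\]
where $t=\lambda a$ and $x=2\lambda\epsilon$. \qed

\section{Proof for the third order moment}
\label{app:third}

\subsection{Proof of Theorem~\ref{thm:third}}
Sort the triples of simplices by their diagram and apply \eqref{eq:mecke} to
the seven cells. This shows that $\E N_k^3$ is the sum of
$t^{|\nu|}P_\nu/\prod_A\nu_A!$ over all diagrams. By independence of the
samples, the diagrams in which a given index is isolated contribute
$\E N_k\,\E N_k^2$. If two indices are isolated then so is the third, and
this single diagram contributes $(\E N_k)^3$. By inclusion and exclusion,
the diagrams with no isolated index contribute
\[
  \E N_k^3-3\,\E N_k\,\E N_k^2+2(\E N_k)^3=\E(N_k-\E N_k)^3 .
\]
This proves the theorem. \qed

\subsection{Change of indices}
Put $i=k-\nu_1$, $j=k-\nu_2$, $s=k-\nu_3$ and $r=\nu_{12}+\nu_{123}$. Then
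\[
  \nu_{13}=i-r,\quad \nu_{23}=j-r,\quad \nu_{12}=i+j-s-r,\quad
  |\nu|=3k-s-r,
\]
and no index is isolated exactly when $i,j,s\ge1$. The integral
$\mathcal J_3(k,i,j,s,r)$ of \cite{DFRV} is the volume
$a^{d|\nu|}P_\nu$. Theorem~\ref{thm:third} thus expresses
$\E(N_k-\E N_k)^3$ as
\[
  \sum_{i,j,s=1}^k\ \sum_{r\ge0}
  \frac{\lambda^{3k-s-r}\,s!\,r!}{(k!)^3}
  \binom ki\binom kj\binom ks\binom ir\binom jr\binom r{i+j-s-r}
  \mathcal J_3(k,i,j,s,r).
\]
This is the formula of \cite{DFRV} with two corrections: there the exponent
of $\lambda$ is printed as $3k-i-j$, and the factor $s!$ is absent. As a
check, the term $i=j=s=r=k$ counts triples of identical simplices, and in
the formula above it equals $\E N_k$.

\end{document}
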